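# When Zero-Sum Thinking Is Unavoidable: The Scope of the Condorcet Jury Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterizes the electorates for which the Condorcet jury theorem holds with strategic voters and diverse preferences. If the majority's preference obeys the sure-thing principle, some equilibrium aggregates information whenever votes can do so with a positive margin. If it does not, any information structure can be perturbed slightly so that *every* equilibrium of every large election delivers, approximately, any prescribed outcome. With three or more states, the second case is generic among electorates whose majority can be swayed.

## 1. Introduction

An election can reject a policy that most voters would endorse whether they knew everything or nothing. Ali, Mihm, and Siga (2025) trace such failures to zero-sum thinking: a voter infers from others' support that she is likely to be among the losers. Their bad equilibrium always coexists with a good one, so one could conclude that the trouble is only miscoordination. Under common values that conclusion is right. If some voting behavior aggregates information, then some equilibrium does (McLennan, 1998).

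Does this guarantee survive conflicts of interest? I identify exactly when it does, and show that when it fails, nearly any outcome can be made unavoidable.

Consider the leading example of Ali, Mihm, and Siga, with their three voters replaced by three large sectors of equal size. A reform pays $2$ to the members of two sectors and $-3$ to the members of the third, up to small idiosyncratic shocks. Each sector is equally likely to lose. With no information, almost everyone supports the reform. With full information, about two thirds do.

This majority has a peculiar feature. It supports the reform if sector 1 is known to lose, and also if sector 2 is known to lose. Yet it opposes the reform if the loser is equally likely to be either, since both sectors then expect a payoff of $-1/2$. The majority violates the sure-thing principle.

Here is a sketch of how this violation can eliminate every good equilibrium. In ordinary times, a small random fraction of voters learn who loses, and the rest hear nothing. On rare occasions there is a leak. A fraction $y$ then learn who loses, most others hear only a rumor of the leak, and a few still hear nothing. The size $y$ is tightly concentrated around $1/4$. If $y<1/4$, the loser is equally likely to be sector 1 or sector 2. If $y>1/4$, it is sector 1.

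Informed voters split two to one for the reform whoever loses, so a tie during a leak is informative only about $y$. If the other voters are too favorable to the reform, a tie indicates a small leak, and two sectors turn against it. If they are too hostile, a tie indicates a large leak, and only one sector does. Equilibrium must therefore place the tie near $y=1/4$, which requires about $5/9$ of these voters to oppose the reform.

Since $y$ is concentrated at that very point, ties are far more likely to come from leaks than from ordinary times. A voter who hears nothing thus attributes a tie to a leak, and she votes like those who heard the rumor. In ordinary times almost everyone hears nothing, so the reform loses.

Call an electorate *coherent* if its majority never violates the sure-thing principle. Informally, Theorem 1 says the following.

> **Main Result.** *If the electorate is coherent, some equilibrium aggregates information whenever votes can do so with a positive margin. Otherwise, take any information structure and any state-contingent outcome. There is an arbitrarily close information structure in which votes could aggregate information, but every equilibrium of every large election yields approximately that outcome.*

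The second statement covers asymmetric equilibria, and it puts no restriction on the starting point. Starting from no information, it makes zero-sum thinking the only equilibrium prediction. Starting from perfect information, it gives a jury in which almost everyone knows the truth and agrees on what should be done, yet every equilibrium convicts the innocent and acquits the guilty.

Section 2 presents the model and Section 3 the main result. Section 4 describes which electorates are incoherent. Section 5 treats finite and generic information structures, and Section 6 concludes. Proofs are in the Appendix.

**Related Literature:** Feddersen and Pesendorfer (1997) establish aggregation with diverse preferences under one-dimensional monotonicity assumptions. Barelli, Bhattacharya, and Siga (2022) characterize when aggregation is feasible with general information. McLennan's passage from feasibility to equilibrium relies on a common objective. Theorem 1(a) makes that passage without a common objective and without any order on states or signals.

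Kim and Fey (2007), Bhattacharya (2013), Acharya (2016), and Ali, Mihm, and Siga (2025) construct non-aggregating equilibria from conflicts of interest. Mandler (2012) does so from uncertainty about the signal distribution. The closest work is Heese and Lauermann (2025), who show that additional information can implement any state-contingent outcome in *some* equilibrium. I borrow from Mandler and from Heese and Lauermann the idea that pivotal voters may attend to an unlikely information regime. The feedback that keeps an election close is familiar from Feddersen and Pesendorfer. The new elements are control of *all* equilibria and the condition on preferences that permits it.

Fernandez and Rodrik (1991) observed that uncertainty about who loses can reverse a majority. Alonso and Câmara (2016) study how a public persuader exploits the resulting geometry of beliefs. The dichotomy here parallels that between median voters and majority cycles (Plott, 1967; McKelvey, 1976). It also recalls Weinstein and Yildiz (2007), although my perturbations are small ex ante under a common prior.

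## 2. Model

### 2.1 Setup

**The Collective Choice Problem.** An electorate of $n=2\tau+1$ voters chooses between policies $A$ and $B$ by simple majority. The state $\omega$ lies in a finite set $\Omega$ and has a full-support prior $\pi$. I write $\delta_\omega$ for the belief concentrated on $\omega$.

Each voter privately knows her type $u\in\mathbb R^\Omega$, where $u(\omega)$ is her gain from $A$ over $B$ in state $\omega$. Types are i.i.d. with distribution $H$, independently of the state and of all signals. The *net support* for $A$ at a belief $\mu$ is
$$g(\mu):=H(u\cdot\mu>0)-H(u\cdot\mu<0).$$
The same formula applies to unnormalized beliefs.

**Assumption 1.** (a) $H(u\cdot\mu=0)=0$ for every belief $\mu$. (b) For some $\kappa>0$, both $H(u\gg0)\ge\kappa$ and $H(u\ll0)\ge\kappa$. (c) $g(\delta_\omega)\neq0$ for every $\omega$.

I maintain Assumption 1 throughout. Part (a) makes $g$ continuous. Part (b) gives each policy some partisans, so $|g|\le 1-2\kappa$. Part (c) excludes ties under full information.

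**Information.** An *information structure* is a finite signal set $S$ and a distribution $P$ on $\Omega\times\Delta(S)$ with marginal $\pi$. Nature draws $(\omega,F)$ from $P$, and voters then receive i.i.d. private signals from $F$. Because $F$ may be random given $\omega$, voters may be unsure how well informed others are. Signals with probability zero are ignored.

**Solution Concept.** An *equilibrium* is a Bayes–Nash equilibrium in weakly undominated strategies, not necessarily symmetric. Let $z_{is}$ be the probability that voter $i$ votes for $A$ after signal $s$, minus the probability that she votes for $B$. Partisans vote for their favorite policy, so $|z_{is}|\le1-2\kappa$. The probability $\mathrm{piv}_i(F)$ that the other voters tie is therefore positive.

Conditional on a tie and on signal $s$, voter $i$ holds the unnormalized belief
$$\beta_{is}:=\mathbb E\big[F(s)\,\mathrm{piv}_i(F)\,\delta_\omega\big],$$
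and she votes according to the sign of $u\cdot\beta_{is}$. Equilibria thus correspond to the solutions of
$$z_{is}=g(\beta_{is})\quad\text{for all } i \text{ and } s. \tag{1}$$
A solution exists by Brouwer's theorem. The *outcome* of an equilibrium is the function $\omega\mapsto\Pr(A\text{ wins}\mid\omega)$. Outcomes are compared in the maximum norm.

### 2.2 Aggregation and Nearby Information

If a large electorate made all its signals public, it would learn $F$ and hold the *pooled belief* $\mu_F:=P(\cdot\mid F)$. A sequence of strategy profiles *aggregates information* if, with probability tending to one as $n\to\infty$, the winner is the policy that the majority prefers at $\mu_F$.

**Definition 1.** An information structure is *separable* if there are $z^*\in[-1,1]^S$ and $\gamma>0$ such that, almost surely,
$$|g(\mu_F)|\ge\gamma\qquad\text{and}\qquad \operatorname{sgn}\big(g(\mu_F)\big)\,F\cdot z^*\ge\gamma .$$

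This is a strict form of the hyperplane condition of Barelli, Bhattacharya, and Siga (2022). It says that voters who followed the instructions $z^*$ would aggregate information with a positive margin. Any failure in a separable structure is therefore due to incentives.

**Definition 2.** A structure $P'$ is *$\varepsilon$-close* to $P$ if there is a joint distribution of $(\omega,F,F')$ such that $(\omega,F)\sim P$, $(\omega,F')\sim P'$, and, with probability at least $1-\varepsilon$, the total variation distance between $F$ and $F'$ is at most $\varepsilon$.

The structure $P'$ may use additional signals. Preferences and the prior are unchanged. Outside an event of probability $\varepsilon$, each voter's signal is altered with probability at most $\varepsilon$.

## 3. The Fragility of Information Aggregation

### 3.1 Coherence

**Definition 3.** The electorate is *incoherent* if there are beliefs $a_1,a_2$ and a mixture $b$ of them such that $g(a_1)$ and $g(a_2)$ have the same strict sign while $g(b)$ has the opposite strict sign. Otherwise it is *coherent*.

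Coherence is a property of preferences alone. For the positive results only, I exclude a knife-edge case in which support touches one half without crossing it.

**Assumption 2.** Every belief with $g=0$ is a limit of beliefs with $g>0$ and a limit of beliefs with $g<0$.

**Proposition 1.** *Under Assumption 2, the electorate is coherent if and only if it has a representative voter: some $u^*\in\mathbb R^\Omega$ satisfies $\operatorname{sgn}g(\mu)=\operatorname{sgn}(u^*\cdot\mu)$ at every belief $\mu$.*

A representative voter determines which side has the majority. The size of the majority may still vary with beliefs in an arbitrary, non-monotone way.

### 3.2 Main Result

**Theorem 1.**

*(a) Suppose the electorate is coherent and Assumption 2 holds. Then every separable information structure has a sequence of symmetric equilibria that aggregates information. The probability of error vanishes exponentially in $n$.*

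*(b) Suppose the electorate is incoherent. For every information structure $P$, every $x:\Omega\to[0,1]$, and every $\varepsilon\in(0,1)$, there are a separable structure $P'$ that is $\varepsilon$-close to $P$ and a number $N$ with the following property. For every $n\ge N$, every equilibrium under $P'$ has an outcome within $\varepsilon$ of $x$.*

For part (a), I alter the game so that voters treat the election as evenly balanced whenever the wrong policy is ahead. After every signal, voters lean on net the way the representative voter would. Together with separability, this implies that the right policy has a substantial lead in the circumstances to which they attend. But they attend to the circumstances in which that lead is smallest. So the right policy leads everywhere, and the alteration is never in force.

For part (b), I add two rare leaks like the one in the introduction. Each forces a close race in every equilibrium. The first makes the recipients of a new signal, the *warning*, lean toward $B$. The second sets warned voters against the others, and so forces the recipients of all the original signals to lean very slightly toward $A$. In ordinary times $A$ then wins, unless a small fraction of voters are warned, in which case $B$ wins.

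The structure $P'$ does not depend on $n$. In the construction, the pooled signals reveal the state with probability at least $1-\varepsilon$, so the electorate as a whole has the information it needs.

Part (b) is consistent with Theorem 2 of Ali, Mihm, and Siga (2025), which guarantees a good equilibrium. They fix the electorate and let information vanish, and their uninformed voters have identical preferences. Here the perturbation is fixed while the electorate grows, and voters know their types. Neither model contains the other.

## 4. Sources of Incoherence

With two states, the electorate is coherent exactly when the majority changes sides at most once as the belief moves from one state to the other. With more states, it is coherent if voters agree up to a constant bias, because the voter with the median bias is then representative. Two familiar kinds of disagreement destroy coherence. In both examples, add small independent normal shocks to payoffs so that Assumption 1 holds.

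**Distributional Conflict.** The three-sector electorate of the introduction is incoherent. Apply Theorem 1(b) to the structure with a single uninformative signal. In the resulting structure, almost everyone is almost always uninformed. The reform is favored almost unanimously ex ante and by about two thirds in every state. It loses with probability at least $1-\varepsilon$ in every equilibrium of every large election.

**Disagreement about Stakes.** A defendant is innocent, guilty of a first offense, or guilty of a second. Three equal groups of jurors have gains from conviction $(-1,4,1)$, $(-1,1,4)$, and $(-1,4,4)$. All groups want to convict exactly when he is guilty. The majority convicts at the beliefs $(\frac34,\frac14,0)$ and $(\frac34,0,\frac14)$, but acquits at their midpoint. So there are structures arbitrarily close to perfect information in which every equilibrium of a large jury reaches the wrong verdict with probability at least $1-\varepsilon$.

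These examples are typical. Let $\mathcal H$ be the set of type distributions that satisfy Assumption 1 and for which $g$ takes both signs. Give it the total variation metric.

**Proposition 2.** *If $|\Omega|\ge3$, the incoherent electorates are open and dense in $\mathcal H$.*

The reason is that coherence requires a flat boundary between the beliefs that favor $A$ and those that favor $B$.

## 5. Extensions

### 5.1 A Characterization for Finite Information Structures

Call a structure *finite* if $F$ takes finitely many values and $g(\mu_F)\ne0$ at each. Say that aggregation is *feasible* if some sequence of undominated strategy profiles achieves it. In this class, the characterization needs no reference to margins.

**Theorem 2.** *Under Assumption 2, the following are equivalent:*

*(i) The electorate is coherent.*

*(ii) In every finite information structure in which aggregation is feasible, some sequence of equilibria aggregates information.*

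### 5.2 Generic Information Structures

The structures in Theorem 1(b) are carefully designed, but their effect extends to topologically generic information. Allow countably many signals. Let $\mathcal P$ be the set of distributions on $\Omega\times\Delta(\mathbb N)$ with marginal $\pi$. Give $\Delta(\mathbb N)$ the total variation metric and $\mathcal P$ the weak topology.

**Theorem 3.** *Suppose the electorate is incoherent. There is a dense $G_\delta$ subset of $\mathcal P$ on which the following holds. For every $x:\Omega\to[0,1]$, there are electorate sizes $n_1<n_2<\cdots$ along which the outcomes of all equilibria converge to $x$.*

For such a structure, $A$ is nearly certain to win at some electorate sizes and $B$ at others, however equilibria are selected.

## 6. Conclusion

Zero-sum thinking need not be a coordination failure. If the majority acts like a single expected-utility maximizer, voters can coordinate on aggregating any separable information. If it does not, slight changes in information can leave them with no good equilibrium, and can dictate the outcome of the equilibria that remain.

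The results have limits. The perturbation in Theorem 1(b) is tailored to the distribution of preferences, and the required electorate size depends on $\varepsilon$. In its rare events, the perturbation replaces voters' original signals, so it does more than add information. Theorem 1(a) requires a positive margin, which excludes structures whose pooled beliefs come arbitrarily close to a tie. I leave open whether that requirement can be dropped.

## A. Appendix

Section A.1 estimates pivot probabilities and describes the geometry of coherence. Section A.2 proves the results of Section 3, and Section A.3 those of Sections 4 and 5. Throughout, $[s]$ is the point mass on signal $s$, and $|\beta|$ is the sum of the coordinates of a nonnegative vector $\beta$.

### A.1 Preliminaries

Let $T$ be a sum of $k$ independent Bernoulli variables, with total variance $v$. I use two known facts. Hoeffding's inequality bounds each of $\Pr(T-\mathbb ET\ge d)$ and $\Pr(T-\mathbb ET\le -d)$ by $\exp(-2d^2/k)$. Platonov's local limit theorem (see Pitman, 1997, Section 2) gives a universal constant $C$ such that, for every integer $l$,
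$$\left|\Pr(T=l)-\frac1{\sqrt v}\,\varphi\!\left(\frac{l-\mathbb ET}{\sqrt v}\right)\right|\le\frac Cv, \tag{2}$$
where $\varphi$ is the standard normal density.

The first lemma adapts the calculation of Chamberlain and Rothschild (1981) to asymmetric strategies. Take $e\neq0$ and numbers $c^n_1,\dots,c^n_n$, all in $[-1+2\kappa,1-2\kappa]$, with $\frac1n\sum_jc^n_j\to M$. For $y\in[0,1]$, let voters vote independently, with voter $j$ choosing $A$ with probability
$$q_j(y)=\tfrac12\big(1+ye+(1-y)c^n_j\big).$$
Let $\mathrm{piv}_i(y)$ be the probability that the voters other than $i$ tie. Call $m(y):=ye+(1-y)M$ the *limit margin*.

**Lemma 1.** *Let $J\subseteq[0,1]$ be a closed interval. The following hold uniformly in $i$.*

*(a) If $|m|\ge d>0$ on $J$, then $\mathrm{piv}_i\le\exp(-nd^2/4)$ on $J$ for large $n$.*

*(b) $\limsup_n\, n\int_J\mathrm{piv}_i(y)\,dy\le2/|e|$.*

*(c) If $m$ vanishes in the interior of $J$, then $n\int_J\mathrm{piv}_i(y)\,dy\to2/|e-M|\ge1$.*

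*(d) If $|m|\le d$ on $J$, where $0<d<\kappa$, then $\mathrm{piv}_i\ge\exp(-nd/\kappa)$ on $J$ for large $n$.*

*Proof.* Let $M_n$ be the average of $c^n_j$ over $j\ne i$, and put $m_n(y)=ye+(1-y)M_n$. Then $m_n\to m$ uniformly in $y$ and $i$. The number of other votes for $A$ has mean $\tau+\tau m_n(y)$. Its variance satisfies $\kappa\tau\le v(y)\le\tau/2$ and $|v'(y)|\le2\tau$. Hoeffding's inequality gives $\mathrm{piv}_i(y)\le\exp(-\tau m_n(y)^2)$, which proves (a).

If $m$ has no zero in $J$, then (b) follows from (a). Otherwise let $m(y^*)=0$, so that $|e-M|=|e|/(1-y^*)\ge|e|$. The interval $J_n=\{y\in J:|m_n(y)|\le n^{-1/4}\}$ then has length $O(n^{-1/4})$. Its complement contributes at most $n\exp(-\tau/\sqrt n)\to0$ to $n\int_J\mathrm{piv}_i$. By (2),
$$n\int_{J_n}\mathrm{piv}_i(y)\,dy=n\int_{J_n}\frac1{\sqrt{v(y)}}\,\varphi\!\left(\frac{\tau m_n(y)}{\sqrt{v(y)}}\right)dy+O(n^{-1/4}).$$

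Let $v_-$ and $v_+$ be the extreme values of $v$ on $J_n$. Their ratio tends to one, and the integrand lies between $v_+^{-1/2}\varphi(\tau m_n/\sqrt{v_-})$ and $v_-^{-1/2}\varphi(\tau m_n/\sqrt{v_+})$. After a linear change of variable, each of the resulting bounds equals $(1+o(1))\,n/(\tau|e-M_n|)$ times the normal probability of an interval. This proves (b). If $y^*$ is interior to $J$, those intervals are $[-\tau n^{-1/4}/\sqrt{v_\pm},\ \tau n^{-1/4}/\sqrt{v_\pm}]$ for large $n$. They exhaust the line, which proves (c).

For (d), put $q_j'=q_j(y)-m_n(y)/2$. For large $n$ these numbers lie in $[\kappa/2,1-\kappa/2]$, and they sum to $\tau$ over $j\neq i$. By (2), a tie under $q'$ has probability at least $c/\sqrt n$ for a constant $c>0$. Each individual vote is at least $\kappa/(\kappa+|m_n|/2)\ge\exp(-|m_n|/(2\kappa))$ times as likely under $q$ as under $q'$. Hence
$$\mathrm{piv}_i(y)\ge \frac{c}{\sqrt n}\exp\big(-\tau|m_n(y)|/\kappa\big),$$
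which gives (d) because $\tau<n/2$. ∎

Let $\mathcal A=\{g>0\}$ and $\mathcal B=\{g<0\}$, viewed as subsets of $\Delta(\Omega)$.

**Lemma 2.** *Suppose the electorate is coherent, $\mathcal A$ and $\mathcal B$ are nonempty, and $\{g=0\}$ has empty interior. Then some linear function $\mu\mapsto u^*\cdot\mu$, taking both signs on $\Delta(\Omega)$, satisfies $\operatorname{cl}\mathcal A=\{u^*\cdot\mu\ge0\}$ and $\operatorname{cl}\mathcal B=\{u^*\cdot\mu\le0\}$.*

*Proof.* The sets $\mathcal A$ and $\mathcal B$ are relatively open, and their union is dense. Let $c$ be a mixture of two full-support beliefs in $\mathcal A$. Translating both beliefs slightly shows that every point near $c$ is a mixture of two beliefs in $\mathcal A$. By coherence, no such point is in $\mathcal B$, so $c\in\operatorname{cl}\mathcal A$. Full-support beliefs are dense in $\mathcal A$, so $\operatorname{cl}\mathcal A$ is convex. Likewise $\operatorname{cl}\mathcal B$ is convex.

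The two closures intersect only where $g=0$. They therefore have disjoint nonempty interiors, and a hyperplane through the interior of the simplex weakly separates them. They are closed and cover the simplex, so each is the entire closed half on its side. ∎

### A.2 Proofs for Section 3

#### Proof of Proposition 1

An electorate with a representative voter is coherent by linearity. Conversely, suppose the electorate is coherent. If $\mathcal A$ or $\mathcal B$ is empty, Assumption 2 rules out ties, and $u^*=\pm(1,\dots,1)$ works. Otherwise, Assumption 2 implies that $\{g=0\}$ has empty interior and equals $\operatorname{cl}\mathcal A\cap\operatorname{cl}\mathcal B$. The vector $u^*$ of Lemma 2 then works. ∎

#### Proof of Theorem 1(a)

Let $u^*$ be a representative voter with $\max_\omega|u^*(\omega)|=1$. Let $\mathcal K$ be the compact support of the law of $(F,\mu_F)$. The inequalities of Definition 1 hold on all of $\mathcal K$. Hence $\operatorname{sgn}g(\mu)$ is locally constant on $\mathcal K$, and $\gamma':=\min_{\mathcal K}|u^*\cdot\mu|>0$. For $z\in[-1,1]^S$, define the lead of the right policy by
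$$\ell_z(F,\mu):=\operatorname{sgn}\big(g(\mu)\big)\,F\cdot z,\qquad \ell_z^+:=\max\{\ell_z,0\}.$$

*Step 1: An auxiliary fixed point.* Let $\mathcal Z=[-1+2\kappa,1-2\kappa]^S$. For $z\in\mathcal Z$, let $R_z$ be the probability measure on $\mathcal K$ whose density relative to the law of $(F,\mu_F)$ is proportional to $(1-(\ell_z^+)^2)^\tau$. Put
$$\beta_s(z):=\int F(s)\,\mu\,dR_z\neq0 .$$
The map $z\mapsto(g(\beta_s(z)))_{s\in S}$ is continuous from $\mathcal Z$ to itself, so it has a fixed point $z^n$. Write $R$, $\beta_s$, and $\ell$ for the associated objects.

*Step 2: The lead is large on average.* For every $z\in[-1,1]^S$,
$$\sum_sz_s\,(u^*\cdot\beta_s)=\int|u^*\cdot\mu|\;\ell_z\,dR. \tag{3}$$
At $z=z^*$, the right side is at least $\gamma\gamma'$. So some signal $s$ has $|u^*\cdot\beta_s|\ge d:=\gamma\gamma'/|S|$. Since $|\beta_s|\le1$, that signal satisfies
$$|g(\beta_s)|\ge g_0:=\min\{|g(\mu)|:\mu\in\Delta(\Omega),\ |u^*\cdot\mu|\ge d\}>0.$$
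At $z=z^n$, every term on the left of (3) equals $g(\beta_s)(u^*\cdot\beta_s)\ge0$. Therefore
$$\int\ell^+dR\ge c:=dg_0, \tag{4}$$
and $c>0$ does not depend on $n$.

*Step 3: The lead is large everywhere.* The functions $\ell_z$ are equicontinuous on $\mathcal K$. Cover $\mathcal K$ by finitely many nonempty relatively open sets, on each of which every $\ell_z$ varies by at most $c/12$. Each has probability at least some $p_0>0$, because $\mathcal K$ is the support.

If $\ell\le c/4$ somewhere on $\mathcal K$, then $\ell\le c/3$ on one of these sets, and so
$$R(\ell\ge c/2)\le\frac{(1-c^2/4)^\tau}{p_0\,(1-c^2/9)^\tau}.$$
For large $n$ the right side is below $c/2$, which contradicts (4). Hence $\ell>c/4$ on $\mathcal K$ for all large $n$.

*Step 4: The fixed point is an equilibrium.* For such $n$ we have $(\ell^+)^2=(F\cdot z^n)^2$ on $\mathcal K$. Under the symmetric profile $z^n$,
$$\mathrm{piv}_i(F)=\binom{2\tau}{\tau}4^{-\tau}\big(1-(F\cdot z^n)^2\big)^\tau .$$
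So $\beta_{is}$ is proportional to $\beta_s$, and (1) holds. By Hoeffding's inequality, the wrong policy wins with probability at most $\exp(-nc^2/32)$. ∎

#### Proof of Theorem 1(b)

After exchanging the names of the policies if necessary, we have $g(a_1),g(a_2)>0>g(b)$. Move the endpoint with the larger value of $g$ toward $b$ until the two values agree. Thus we may assume
$$g(a_1)=g(a_2)=\alpha>0>g(b),\qquad b=ta_1+(1-t)a_2,\quad t\in(0,1). \tag{5}$$

*Step 1: Constants.* Put
$$\nu=\min\{\alpha,|g(b)|\},\quad\theta=\frac\nu8,\quad\xi=\frac{\varepsilon\nu}{24},\quad\rho=\frac\xi6,\quad\lambda=\frac\xi{16},\quad p=\frac\varepsilon4\min_\omega\pi(\omega),$$
$$h_1=\frac\nu2,\qquad h_2=\frac\nu4-\frac\xi2,\qquad y_k=\frac{h_k}{\alpha+h_k}\quad(k=1,2).$$
Then $0<y_2<y_1\le1/3$ and $y_k\alpha=(1-y_k)h_k$. Choose $\zeta>0$ with
$$3\zeta/\kappa<(\alpha y_2)^2/4. \tag{6}$$
In particular, $\zeta<y_2$ and $3\zeta<\kappa$.

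By uniform continuity of $g$ on the simplex, there is $\Gamma$ such that, for nonnegative vectors $\beta\neq0$ and $\beta'$,
$$|\beta|\ge\Gamma|\beta'|\quad\Longrightarrow\quad|g(\beta+\beta')-g(\beta)|\le\rho. \tag{7}$$
Let $C_0=2/(\lambda\min_\omega|g(\delta_\omega)|)$. Choose first $\eta_2\in(0,y_2)$ and then $\eta_1\in(0,y_1)$ so small that
$$\frac{\theta}{2|S|}\cdot\frac p{18\eta_2}>\Gamma C_0,\qquad\theta\cdot\frac p{18\eta_1}>\Gamma\Big(C_0+\frac2{\nu\eta_2}\Big). \tag{8}$$

*Step 2: The information structure.* Add to $S$ two rumors $r_1,r_2$, a warning $w$, and the distinct *insider signals* $\hat a_1$, $\hat a_2$, $\hat b$, and $\hat\omega$ for $\omega\in\Omega$. Every realized signal distribution has the form
$$F'=y\,[\text{an insider signal}]+(1-y)\,Q,$$
where $Q$ puts no mass on insider signals. With $U$ uniform on $S$, let
$$Q_1=(1-\theta)[r_1]+\theta[w],\qquad Q_2=\tfrac12[w]+\tfrac12\big((1-\theta)[r_2]+\theta U\big).$$

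For $k=1,2$, *leak $k$* occurs with probability $p$ and has $Q=Q_k$. It takes one of three equally likely forms:

- *Wide:* $y$ is uniform on $[0,1]$.
- *Narrow:* $y$ is uniform on $[y_k-\eta_k,y_k+\eta_k]$.
- *Hostile:* $y$ is uniform on $[\zeta,1]$.

In a wide or narrow leak, an index $j$ is drawn after $y$. If $y<y_k$, then $j=1$ with probability $t$ and $j=2$ otherwise. If $y\ge y_k$, then $j=1$. The state is then drawn from $a_j$, and the insider signal is $\hat a_j$. In a hostile leak, the state is drawn from $b$ and the insider signal is $\hat b$.

The remaining probability goes to *ordinary times*, in which state $\omega$ receives mass
$$\pi(\omega)-\Pr(\text{a leak and }\omega)\ge(1-\varepsilon/2)\pi(\omega).$$
Given $\omega$, draw $F$ from $P(\cdot\mid\omega)$ and round it to a nearest point $\bar F$ of a fixed finite $\varepsilon/3$-net of $\Delta(S)$. Independently draw an *intended winner*, which is $A$ with probability $x(\omega)$. Set
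$$Q=\begin{cases}\bar F&\text{if }A\text{ is intended},\\ (1-\frac\varepsilon3)\bar F+\frac\varepsilon3[w]&\text{if }B\text{ is intended}.\end{cases}$$
The insider signal is $\hat\omega$, and $y$ is independently uniform on $[\lambda,2\lambda]$. This defines $P'$, whose marginal on $\Omega$ is $\pi$.

*Step 3: Closeness and separability.* Complete the coupling by drawing $F$ from $P(\cdot\mid\omega)$ during leaks as well. Leaks have probability at most $\varepsilon/2$. In ordinary times, $F$ and $F'$ are within $2\varepsilon/3+2\lambda\le\varepsilon$ of each other. So $P'$ is $\varepsilon$-close to $P$.

Almost surely, $F'$ puts positive mass on exactly one insider signal, and the pooled belief is the belief that this signal names: $a_1$, $a_2$, $b$, or $\delta_\omega$. On each insider signal, let $z^*$ be the sign of $g$ at that belief. On all other signals, let $z^*=\chi:=\min\{\lambda,\zeta\}/2$. If the pooled belief favors $A$, then $F'\cdot z^*\ge\chi$. If it favors $B$, then $y\ge2\chi$, so $F'\cdot z^*\le-\chi$. Hence $P'$ is separable.

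*Step 4: Pivotal beliefs.* Suppose the conclusion fails along a sequence of equilibria with $n\to\infty$. Pass to a subsequence along which $\frac1n\sum_iz_{is}$ converges to some $z_s$ for every signal $s$. All limits below are uniform in $i$.

The pooled belief is the same at every $F'$ that can generate a given insider signal. An insider therefore holds that belief conditional on a tie, whatever others do. So Lemma 1 applies in each part of the construction, with $e$ equal to $g$ at the insiders' belief and $M=Q\cdot z$. Only finitely many pairs $(e,Q)$ occur, and Lemma 1(b) gives
$$\limsup_n\, n\,\mathbb E[\mathrm{piv}_i\,;\text{ordinary times}]\le C_0,\qquad\limsup_n\, n\,\mathbb E[\mathrm{piv}_i\,;\text{leak }2]\le\frac2{\nu\eta_2}. \tag{9}$$
Here $\mathbb E[\,\cdot\,;E]$ is the expectation restricted to the event $E$.

Split $n\,\mathbb E[(1-y)\mathrm{piv}_i\,;\text{leak }k]$ as $X_{ik}+Y_{ik}$. The term $Y_{ik}$ comes from wide and narrow leaks with $y\ge y_k$, and $X_{ik}$ is the rest. Because $g(a_1)=g(a_2)$, the pivot probability in a wide or narrow leak depends on $y$ but not on $j$. Hence, for every signal $s$ that is not an insider signal, leak $k$ contributes to $n\beta_{is}$ exactly
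$$Q_k(s)\,\big(X_{ik}\,b+Y_{ik}\,a_1\big). \tag{10}$$
The rumor $r_k$ occurs only in leak $k$, so $z_{ir_k}=g(X_{ik}b+Y_{ik}a_1)$.

*Step 5: Feedback within a leak.* Let $M_k=Q_k\cdot z$. I claim:

1. If $M_k>-h_k$, then $z_{r_k}=g(b)\le-\nu$.
2. If $M_k<-h_k$, then $z_{r_k}=\alpha\ge\nu$.
3. If $M_k=-h_k$, then $\liminf_n(X_{ik}+Y_{ik})\ge p/(18\eta_k)$.

The limit margin is $m(y)=y\alpha+(1-y)M_k$ in wide and narrow leaks. It is $\tilde m(y)=yg(b)+(1-y)M_k$ in hostile leaks.

For the first claim, $m$ is positive on $[y_k,1]$, so $Y_{ik}\to0$ by Lemma 1(a). It suffices to show $Y_{ik}/X_{ik}\to0$. There are three cases.

- If $M_k<0$, then $m$ vanishes in $(0,y_k)$. Lemma 1(c), applied to the wide leak, gives $\liminf X_{ik}>0$.
- If $M_k>2\zeta$, then $\tilde m$ vanishes at $M_k/(M_k+|g(b)|)\in(\zeta,1)$. Lemma 1(c), applied to the hostile leak near that point, gives $\liminf X_{ik}>0$.
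- If $0\le M_k\le2\zeta$, then $|m|\le3\zeta$ on $[0,\zeta]$ and $m\ge\alpha y_2$ on $[y_k,1]$. By Lemma 1(d), $X_{ik}$ is at least a positive constant times $\exp(-3\zeta n/\kappa)$. By Lemma 1(a), $Y_{ik}\le n\exp(-n(\alpha y_2)^2/4)$. Now use (6).

For the second claim, $m$ is negative on $[0,y_k]$ and $\tilde m$ is negative on $[\zeta,1]$, so $X_{ik}\to0$. Also $m$ vanishes in $(y_k,1)$, so $\liminf Y_{ik}>0$. Hence $X_{ik}/Y_{ik}\to0$.

For the third claim, $m(y_k)=0$. The narrow leak has probability $p/3$ and density $1/(2\eta_k)$, and $1-y\ge1/3$ on its support. Lemma 1(c) gives the bound.

*Step 6: Warned voters lean toward $B$.* We have $M_1=(1-\theta)z_{r_1}+\theta z_w$, and $(1-\theta)\nu-\theta\ge3\nu/4$. By Step 5, $M_1>-h_1$ would imply $M_1\le-3\nu/4$, and $M_1<-h_1$ would imply $M_1\ge3\nu/4$. Both are contradictions, so $M_1=-\nu/2$.

The third claim of Step 5 now applies. By (8), (9), and (10), for large $n$ the contribution of leak 1 to $\beta_{iw}$ is at least $\Gamma$ times as large as all other contributions combined. That contribution is proportional to $\beta_{ir_1}$. So (7) gives $|z_w-z_{r_1}|\le\rho$. Since $M_1$ is an average of these two numbers,
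$$|z_w+\nu/2|\le\rho. \tag{11}$$
In particular, $-3\nu/4<z_w<-\nu/4$.

*Step 7: Voters with original signals lean slightly toward $A$.* Write $M_2=(z_w+V)/2$, where $V=(1-\theta)z_{r_2}+\theta\,U\cdot z$. If $M_2>-h_2$, Step 5 gives $V\le-3\nu/4$, and so $M_2<-\nu/2<-h_2$. If $M_2<-h_2$, it gives $V\ge3\nu/4$, and so $M_2>0$. Hence $M_2=-h_2$. This means $V=\xi-(z_w+\nu/2)$, so $|V-\xi|\le\rho$ by (11).

A signal $s\in S$ occurs only in leak 2 and in ordinary times, and $Q_2(s)=\theta/(2|S|)$. As in Step 6, the third claim of Step 5 and (7)–(10) give $|z_s-z_{r_2}|\le\rho$ for every $s\in S$. It follows that $|V-z_{r_2}|\le\rho$, and therefore
$$|z_s-\xi|\le3\rho=\xi/2\qquad\text{for every }s\in S.$$

*Step 8: The outcome.* Consider ordinary times. If $A$ is intended, then $Q\cdot z\ge\xi/2$. If $B$ is intended, then
$$Q\cdot z\le\frac{3\xi}2-\frac\varepsilon3\cdot\frac\nu4=-\frac\xi2 .$$
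Also $|F'\cdot z-Q\cdot z|\le2y\le\xi/4$. So the intended winner has a limit margin of at least $\xi/4$. By Hoeffding's inequality it wins with probability tending to one, uniformly over ordinary times.

Conditional on any state, ordinary times have probability at least $1-\varepsilon/2$. The outcome is therefore within $\varepsilon/2+o(1)$ of $x$. This contradicts the choice of the sequence in Step 4. ∎

### A.3 Proofs for Sections 4 and 5

#### Proof of Proposition 2

Incoherence is defined by three strict inequalities, and each $g(\mu)$ is continuous in $H$. So the incoherent electorates form an open set.

For density, let $H\in\mathcal H$ be coherent. I first show that $\{g=0\}$ contains a nondegenerate segment. This is clear if it has nonempty interior. Otherwise, by Lemma 2, it contains the section of the simplex by a hyperplane through its interior, and that section has dimension $|\Omega|-2\ge1$.

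Choose distinct zeros $a_1,b,a_2$ in this order on such a segment. Choose a type $u^1$ that strictly prefers $A$ at $a_1$ and strictly prefers $B$ at $b$ and $a_2$. Choose $u^2$ in the same way with $a_1$ and $a_2$ exchanged, and let $u^3=(1,\dots,1)$. Let $H'$ be the equal mixture of uniform distributions on small balls around these three types. Its net support at $a_1,b,a_2$ is $\frac13,-\frac13,\frac13$. So for all small $\sigma>0$, the distribution $(1-\sigma)H+\sigma H'$ lies in $\mathcal H$ and is incoherent. ∎

#### Proof of Theorem 2

Suppose (i) holds. Take a finite structure and a sequence of undominated profiles that aggregates information, and let $\bar z^n$ be the average of the voters' vectors $(z_{is})_s$. Partisans make the variance of the vote count of order $n$. By the central limit theorem, a policy whose expected margin is nonpositive wins with probability at most $1/2+o(1)$. Hence, for large $n$, $F\cdot\bar z^n$ has the strict sign of $g(\mu_F)$ at each of the finitely many values of $F$. The structure is therefore separable, and Theorem 1(a) gives (ii).

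Suppose (i) fails, and take $a_1,a_2,b,t$ as in (5). Fix $y\in(0,1)$ with $y\alpha+(1-y)g(b)<0$. With probability $\min_\omega\pi(\omega)$, draw $j\in\{1,2\}$ with probabilities $(t,1-t)$, draw the state from $a_j$, and let $F=y[\hat a_j]+(1-y)[r]$. Assign the remaining probability so that the prior is $\pi$, and there let $F=[\hat\omega]$.

Aggregation is feasible: insiders can vote according to their beliefs, and recipients of $r$ can vote as if their belief were $a_1$. The latter is undominated, since it is a strict best response to profiles under which only $j=1$ can produce a tie. In any equilibrium, however, the pivot probability does not depend on $j$. Recipients of $r$ therefore hold belief $b$. So in the first event $B$ wins with probability tending to one, although the pooled belief favors $A$. Thus (ii) fails. ∎

#### Proof of Theorem 3

The space $\mathcal P$ is a closed set of probability measures on a Polish space, so it is completely metrizable. Structures with finitely many signals are dense, as one sees by merging all signals above a large cutoff. Structures that are $\varepsilon$-close are within Prokhorov distance $\varepsilon$.

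Fix $n$. Let $P^l\to P$, and let $z^l$ be an equilibrium under $P^l$, extended to null signals by arbitrary values in $[-1+2\kappa,1-2\kappa]$. The probability of each $(\omega,s_1,\dots,s_n)$ is the integral of a bounded continuous function, so it converges. By Scheffé's lemma, these distributions converge in total variation.

Pass to a subsequence along which $z^l\to z$ coordinatewise. By bounded convergence, the outcomes and the vectors $\beta_{is}$ converge to those of $z$ under $P$. If $s$ has positive probability under $P$, the limit of $\beta_{is}$ is nonzero, so (1) passes to the limit. Hence $z$ is an equilibrium under $P$.

This argument shows that equilibria exist throughout $\mathcal P$. It also shows that the following set is open:
$$\mathcal U(n,x,\varepsilon):=\{P:\text{every equilibrium outcome with }n\text{ voters is at distance less than }\varepsilon\text{ from }x\}.$$
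By Theorem 1(b), $\bigcup_{n\ge k}\mathcal U(n,x,1/k)$ is dense for every $x$ and every positive integer $k$. Intersect these open dense sets over all $k$ and all rational-valued $x$. By Baire's theorem, the intersection is a dense $G_\delta$.

Finally, take $P$ in this intersection and any $x$. Choose rational-valued $x_k\to x$, and then sizes $n_1<n_2<\cdots$ with $P\in\mathcal U(n_k,x_k,1/k)$. Along these sizes, all equilibrium outcomes converge to $x$. ∎
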